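\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{The structure of almost finitely generated modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Alm}{\mathbf{Alm}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\begin{abstract}
Let $K$ be a complete non-archimedean field with dense value group. An almost finitely generated module over its valuation ring has a sequence of elementary divisors, and Gabber and Ramero raised the question of how far this sequence determines the module up to almost isomorphism. We answer the question for every~$K$. In the almost category, each such module is in a unique way a countable direct sum of indecomposables. If $K$ is spherically complete, the indecomposables are uniserial and we obtain a complete invariant. If it is not, as for $\C_p$ or the Novikov field, then every non-zero sequence of elementary divisors, finite or infinite, belongs to an indecomposable module. The decomposition theorem, and a description of approximate isomorphism in the spherically complete case, extend to almost coherent sheaves on proper schemes.
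\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Finitely generated modules}

Let $K$ be a field, complete for a valuation $v\colon K\to\R\cup\{\infty\}$ whose value group $\Gamma=v(K^\times)$ is dense in~$\R$. Write $\OO$ for the valuation ring and $\mm$ for its maximal ideal. Row and column operations diagonalize any matrix over~$\OO$, so a finitely presented module has the form
\[
\OO/d_1\OO\oplus\dots\oplus\OO/d_n\OO,\qquad d_i\in\mm .
\]
The numbers $v(d_i)\in(0,\infty]$ are its \emph{elementary divisors}, and they classify it.

For finitely generated modules the answer depends on whether $K$ is \emph{spherically complete}, that is, whether every decreasing sequence of closed balls has a common point. If so, such modules are direct sums of cyclic modules, by a theorem of Kaplansky~\cite{Kaplansky}. If not, a sequence of balls with empty intersection gives rise to non-cyclic indecomposables; see \cite[Chapter~V]{FS}. Uniqueness of decompositions over henselian valuation rings is due to V\'amos~\cite{Vamos}.

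\subsection{Almost finitely generated modules}

In $p$-adic Hodge theory one meets modules which are finitely generated only up to arbitrarily small errors, and one disregards the modules killed by~$\mm$ \cite{Faltings,GR,Scholze}. Gabber and Ramero \cite[\S14.5]{GRF} and Scholze \cite[\S2]{Scholze} extended the elementary divisors to these \emph{almost finitely generated} modules. Scholze's classification is up to a relation $\approx$ of approximate isomorphism, which he notes is strictly weaker than almost isomorphism. Gabber and Ramero ask to what extent the elementary divisors determine the isomorphism class of an almost module, and show that they determine a coarser invariant, its type \cite[Proposition~14.5.31]{GRF}.

Three things stand in the way of the classical arguments.
\begin{itemize}
\item There may be infinitely many elementary divisors, so there is no induction on the number of generators.
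\item The largest elementary divisor need not be the order of any element, so there may be no cyclic submodule to split off.
\item The approximate isomorphisms for different error bounds are unrelated, and there need not be any sense in which they converge.
\end{itemize}
We use two kinds of sequence which do converge: monotone sequences of submodules of a torsion module, and decreasing sequences of idempotents. These give a Krull--Schmidt theorem over every~$K$. Spherical completeness enters afterwards, and decides what the indecomposables look like.

The closest earlier results concern graded modules. Chazal, Crawley-Boevey and de Silva~\cite{CCS} decompose q-tame persistence modules into intervals modulo ephemeral modules, and we deduce uniqueness as they do, from Azumaya's theorem in the quotient category. Bauer, Gusel and Scoccola~\cite{BGS} treat several parameters, proving a Krull--Schmidt theorem and that approximately isomorphic objects are isomorphic. Those arguments rest on maps of finite rank over a field, which we do not have. Part~(iii) of Theorem~\ref{thm:main} shows that some of their conclusions fail without the grading, even when $\Gamma=\R$.

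\subsection{Basic definitions}

The letters $\epsilon,\delta,t$ denote positive elements of~$\Gamma$, and $\pi^t$ is a chosen element of valuation~$t$. We ignore units when multiplying these elements. Modules and tensor products are over~$\OO$.

A module is \emph{almost zero} if $\mm$ kills it. Since $\mm^2=\mm$, these modules form a localizing subcategory. Let $\Alm$ be the quotient category. Its morphisms are
\[
\Hom_a(M,N)=\Hom_\OO(\mm\otimes M,N);
\]
see \cite[\S2.2]{GR}. Modules are \emph{almost isomorphic} if they are isomorphic in~$\Alm$. A homomorphism becomes invertible in $\Alm$ exactly when its kernel and cokernel are almost zero, and is then called an \emph{almost isomorphism}.

For objects of an $\OO$-linear category, write $X\approx_\epsilon Y$ if there are morphisms $X\to Y\to X$ whose composites in both orders are multiplication by~$\pi^\epsilon$. Write $X\approx Y$ if this holds for every~$\epsilon$. A module $M$ is \emph{almost finitely generated} if for every $\epsilon$ there is a finitely generated $F$ with $M\approx_\epsilon F$.

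\begin{rem}
\label{rem:functor}
A homomorphism $M\to N$ whose kernel and cokernel are killed by $\pi^\epsilon$ gives $M\approx_{2\epsilon}N$. Every $\OO$-linear functor preserves~$\approx_\epsilon$. In particular, suppose a natural transformation between $\OO$-linear endofunctors of the module category is invertible at~$N$. If $M\approx_\epsilon N$, then its kernel and cokernel at $M$ are killed by~$\pi^\epsilon$.
\end{rem}

For $a\in\R$ put $I_a=\{x\in K\mid v(x)>a\}$, and put $I_\infty=0$. These modules are flat, $I_0=\mm$, and $I_a\otimes I_b=I_{a+b}$. For $a<b\le\infty$ set
\[
U(a,b)=I_a/I_b .
\]
This module is \emph{uniserial}: its submodules are totally ordered. Multiplication by $c$ and by $\pi^\epsilon/c$, where $a<v(c)\le a+\epsilon$, shows that $U(a,b)\approx\OO/I_{b-a}$. In particular $I_a\approx\OO$. Since $\mm\otimes U(a,b)=U(a,b)$, a morphism in $\Alm$ out of a direct sum of these modules is the same as an ordinary homomorphism.

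\begin{lem}
\label{lem:distinct}
The modules $U(a,b)$ and $U(a',b')$ are almost isomorphic if and only if $b-a=b'-a'$ and $a-a'\in\Gamma$.
\end{lem}

\begin{proof}
If the conditions hold, multiply by an element of valuation $a'-a$. Conversely, an isomorphism in $\Alm$ is here an isomorphism of modules, and comparing annihilators gives $b-a=b'-a'$. If $b=\infty$, the isomorphism is multiplication by some $c\in K$, and $a'=a+v(c)$. If $b<\infty$, a non-zero class $x+I_b$ has annihilator $I_{b-v(x)}$, so $b-b'\in\Gamma$.
\end{proof}

\subsection{Elementary divisors}

Call a sequence $\infty\ge\gamma_1\ge\gamma_2\ge\dots\ge0$ \emph{admissible} if it tends to zero. We rely on the following results \cite[Theorem~2.5, Propositions~2.6 and~2.11]{Scholze}.

\begin{thm}[Scholze]
\label{thm:scholze}
Let $M$ be almost finitely generated.
\begin{enumerate}
\item[(a)] There is a unique admissible sequence $\gamma_i=\gamma_i(M)$ with $M\approx\bigoplus_i\OO/I_{\gamma_i}$.
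\item[(b)] For every $\epsilon$ there is a finitely presented $F$ with $M\approx_\epsilon F$. Subquotients of $M$ are almost finitely generated.
\item[(c)] Among almost finitely generated torsion modules, passing to a subquotient does not increase any~$\gamma_i$, and the length $\lambda=\sum_i\gamma_i\in[0,\infty]$ is additive in short exact sequences.
\end{enumerate}
\end{thm}

The $\gamma_i(M)$ are the elementary divisors of~$M$. Part~(a) has some immediate consequences, which we use without comment. The non-zero elementary divisors of $M\oplus N$ are those of $M$ together with those of~$N$. Also
\begin{gather*}
\gamma_1(M)=\inf\{t\mid\pi^tM=0\},\\
\gamma_i(\pi^tM)=\max(\gamma_i(M)-t,0),\qquad \gamma_i(M/\pi^tM)=\min(\gamma_i(M),t).
\end{gather*}
The module $M$ is torsion exactly when $\gamma_1(M)<\infty$, and then $\lambda(\pi^tM)<\infty$ for every~$t$.

Here is our answer to the question of Gabber and Ramero. Its four parts are proved in Theorems~\ref{thm:KS}, \ref{thm:uniserial} and~\ref{thm:exotic} and Corollary~\ref{cor:answer}.

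\begin{thm}
\label{thm:main}
The almost finitely generated modules, regarded as objects of~$\Alm$, have the following properties.
\begin{enumerate}
\item[(i)] Each is a countable direct sum of indecomposables with local endomorphism rings. The summands are unique up to order and isomorphism.
\item[(ii)] If $K$ is spherically complete, the indecomposables are the $U(a,b)$. The multiset of pairs $(a+\Gamma,\,b-a)\in\R/\Gamma\times(0,\infty]$ attached to the summands is a complete invariant.
\item[(iii)] If $K$ is not spherically complete, every non-zero admissible sequence is the sequence of elementary divisors of an indecomposable.
\item[(iv)] A non-zero admissible sequence belongs to just one isomorphism class if and only if $\Gamma=\R$ and, in addition, $K$ is spherically complete or $\gamma_2=0$.
\end{enumerate}
\end{thm}

The torsion-free case of (ii) is the classical existence of orthogonal bases; for a version over perfectoid spaces see~\cite{CLJY}. Invariants with values in $\R/\Gamma\times(0,\infty]$ were used by Usher and Zhang~\cite{UZ} for finite-dimensional filtered complexes.

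Our proofs work in a wider class of categories. One consequence is an almost version of Atiyah's theorem~\cite{Atiyah}, for the almost coherent sheaves of Zavyalov~\cite{Zavyalov}.

\begin{thm}
\label{thm:sheaves}
On a proper $\OO$-scheme of finite presentation, every almost coherent sheaf $\mathcal F$ is almost isomorphic to a countable direct sum $\bigoplus_i\mathcal F_i$ of indecomposable almost coherent sheaves, which are unique up to order and almost isomorphism. If $K$ is spherically complete, then $\mathcal G\approx\mathcal F$ if and only if $\mathcal G$ is almost isomorphic to $\bigoplus_iI_{a_i}\otimes\mathcal F_i$ for some real numbers~$a_i$.
\end{thm}

Section~\ref{sec:KS} proves the Krull--Schmidt theorem. Section~\ref{sec:uniserial} deals with uniserial modules and spherically complete fields, and Section~\ref{sec:exotic} with the remaining fields.

\section{Decomposition into Indecomposables}
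\label{sec:KS}

Nothing in this section requires $K$ to be spherically complete.

\subsection{Almost categories}

We first isolate the properties of $\Alm$ that we need.

\begin{dfn}
An \emph{almost category} is an $\OO$-linear Grothendieck category in which every object killed by $\mm$ is zero. An object $X$ is \emph{End-finite} if the module $\End(X)$ is almost finitely generated.
\end{dfn}

For a module $I$ and an object $X$, the object $I\otimes X$ is defined by
\[
\Hom(I\otimes X,Y)=\Hom_\OO(I,\Hom(X,Y)).
\]
The inclusion $\mm\to\OO$ and the map $\pi^\epsilon\colon\OO\to\mm$ compose to $\pi^\epsilon$ in both orders. Hence the kernel and cokernel of $\mm\otimes X\to X$ are killed by~$\mm$, and this morphism is invertible. We draw two conclusions.
\begin{itemize}
\item For $a\in\R$, the functor $I_a\otimes-$ is an $\OO$-linear autoequivalence with inverse $I_{-a}\otimes-$. We call $I_a\otimes X$ a \emph{twist} of~$X$. It satisfies $I_a\otimes X\approx X$, and it is isomorphic to $X$ if $a\in\Gamma$.
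\item Every module $H=\Hom(X,Y)$ is \emph{closed}, meaning that $H\to\Hom_\OO(\mm,H)$ is bijective. In particular, no non-zero morphism is killed by~$\mm$.
\end{itemize}

\begin{exa}
An almost finitely generated module $M$ is End-finite in~$\Alm$. Indeed, suppose $M\approx_\epsilon F$, where $F$ has $n$ generators. Then $\End_a(M)\approx_{2\epsilon}\End_a(F)\approx\End_\OO(F)$, and the last module embeds in~$F^n$.
\end{exa}

\begin{exa}
\label{exa:sheaves}
Let $S$ be a proper $\OO$-scheme of finite presentation. Sheaves of $\OO_S$-modules, modulo those killed by~$\mm$, form an almost category. Zavyalov~\cite{Zavyalov} proves that almost coherent sheaves on $S$ are closed under kernels and internal Hom, and that their cohomology modules are almost finitely generated (the almost proper mapping theorem). Hence an almost coherent sheaf is End-finite, and its direct summands are almost coherent.
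\end{exa}

\subsection{Fitting's lemma}

Chains of submodules need not become stationary, but they do so up to any given error.

\begin{lem}
\label{lem:cauchy}
Let $(N_n)$ be an increasing or decreasing sequence of submodules of an almost finitely generated torsion module~$M$. For every $\epsilon$ we have $\pi^\epsilon N_n\subseteq N_m$ whenever $m$ and $n$ are both large enough.
\end{lem}

\begin{proof}
Take $\delta$ with $2\delta\le\epsilon$. The numbers $\lambda(\pi^\delta N_n)$ are monotone and bounded by $\lambda(\pi^\delta M)<\infty$, so they converge. If $m,n$ are large and $N_m\subseteq N_n$, then $\pi^\delta N_n/\pi^\delta N_m$ has length less than~$\delta$, and so is killed by~$\pi^\delta$.
\end{proof}

\begin{lem}
\label{lem:fitting}
Let $x$ be an endomorphism of an almost finitely generated torsion module~$M$. Put $P=\bigcap_nx^nM$ and $Q=\bigcup_n\Ker x^n$. Then $P\oplus Q\to M$ and $x\colon P\to P$ are almost isomorphisms. The projection onto $P$ is the only idempotent $e\in\End_a(M)$ such that
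\begin{enumerate}
\item $e=xy=yx$ for some $y\in\End_a(M)$, and
\item for every $\epsilon$ we have $\pi^\epsilon x^n(1-e)=0$ for all large~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\epsilon$. By Lemma~\ref{lem:cauchy}, for all large $n$ we have
\[
\pi^\epsilon x^nQ=0,\qquad \pi^\epsilon x^nM\subseteq P.
\]
An element of $P\cap Q$ is of the form $x^nz$ with $z\in Q$, so $\pi^\epsilon$ kills it. Given $w\in M$, write $\pi^\epsilon x^nw=x^{2n}z$. Then
\[
\pi^{2\epsilon}w=\pi^\epsilon x^nz+\pi^\epsilon(\pi^\epsilon w-x^nz)\in P+Q .
\]
The kernel of $x$ on $P$ lies in $P\cap Q$, and
\[
\pi^{3\epsilon}P\subseteq\pi^\epsilon x^n(\pi^{2\epsilon}M)\subseteq\pi^\epsilon x^n(P+Q)\subseteq xP.
\]
As $\epsilon$ was arbitrary, both maps are almost isomorphisms, and the projection satisfies (1) and~(2).

Suppose that $e'=xy'=y'x$ also satisfies (1) and~(2). For every $n$ we have $e(1-e')=y^nx^n(1-e')$ and $(1-e)e'=x^n(1-e)(y')^n$. Both morphisms are killed by~$\mm$, so they vanish, and $e=ee'=e'$.
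\end{proof}

\begin{pro}
\label{pro:local}
Let $E\ne0$ be an $\OO$-algebra which is closed and almost finitely generated as a module. If $0$ and $1$ are its only idempotents, then $E$ is local.
\end{pro}

\begin{proof}
Since $K$ is complete, the map $N\to\varprojlim_tN/\pi^tN$ is bijective for $N=\bigoplus_i\OO/I_{\gamma_i}$ with $(\gamma_i)$ admissible. By Remark~\ref{rem:functor} it is an almost isomorphism for $N=E$. Together with the closedness of~$E$, this gives ring isomorphisms
\begin{equation}
\label{eq:limit}
\End_\OO(E)=\End_a(E)=\varprojlim_t\End_a(E/\pi^tE).
\end{equation}

Let $x\in E$ act by left multiplication. Lemma~\ref{lem:fitting} gives submodules $P_t,Q_t$ of $E/\pi^tE$ and an idempotent~$e_t$. Conditions (1) and (2) survive reduction, so the $e_t$ are compatible and define an idempotent $e\in\End_\OO(E)$. Right multiplications preserve $P_t$ and~$Q_t$, and therefore commute with~$e$. Thus $e$ is left multiplication by an idempotent of~$E$, which is $0$ or~$1$.

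If $e=1$, then $x$ is invertible in every $\End_a(E/\pi^tE)$. If $e=0$, the same holds for $1-x$, since it is bijective on~$Q_t$. By~\eqref{eq:limit}, left multiplication by $x$ or by $1-x$ is bijective on~$E$. So one of these two elements is a unit.
\end{proof}

\subsection{Primitive idempotents}

Let $E$ again be a closed, almost finitely generated $\OO$-algebra. For an idempotent $e$ put
\[
|e|=\gamma_1(eE)=\inf\{t\mid\pi^te=0\}.
\]
This is positive unless $e=0$. Let $n_\epsilon(e)$ be the number of elementary divisors of $eE$ which exceed~$\epsilon$. It is finite, and additive over orthogonal idempotents. As usual, $f\le e$ means $ef=fe=f$.

\begin{lem}
\label{lem:primitive}
For every idempotent $e\ne0$ there is a primitive idempotent $f\le e$ with $|f|=|e|$.
\end{lem}

\begin{proof}
Take $\epsilon_k\to0$ and put $e_0=e$. Among the idempotents $g\le e_{k-1}$ with $|g|=|e|$, let $e_k$ be one that minimizes $n_{\epsilon_k}(g)$.

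For each $\delta$ the integers $n_\delta(e_k)$ are eventually constant, so $|e_k-e_l|\le\delta$ for large $k\le l$. Hence for each $c\in\mm$ the sequence $ce_k$ is eventually constant. Its final value depends linearly on~$c$. As $E$ is closed, there is an $f\in E$ such that
\[
cf=ce_k\qquad\text{for each $c\in\mm$ and all large $k$.}
\]
The identities $f^2=f$ and $fe_j=e_jf=f$ hold after multiplication by any element of~$\mm$, and therefore hold. Moreover $\pi^tf$ is zero for $t>|e|$ and non-zero for $t<|e|$, so $|f|=|e|$.

Suppose $f=g+h$ with $g,h$ non-zero orthogonal idempotents. We may assume $|g|=|e|$. For $k$ with $\epsilon_k<|h|$ we get $g\le e_{k-1}$ and $n_{\epsilon_k}(g)<n_{\epsilon_k}(f)\le n_{\epsilon_k}(e_k)$. This contradicts the choice of~$e_k$.
\end{proof}

\begin{thm}
\label{thm:KS}
An End-finite object $X$ of an almost category is a countable direct sum of End-finite objects with local endomorphism rings. The summands are unique up to order and isomorphism. For each~$\epsilon$, all but finitely many of them are killed by~$\pi^\epsilon$.
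\end{thm}

\begin{proof}
Let $E=\End(X)$ and $r_1=1$. As long as $r_n\ne0$, choose a primitive $f_n\le r_n$ with $|f_n|=|r_n|$, and put $r_{n+1}=r_n-f_n$. The numbers $|f_1|\ge\dots\ge|f_n|$ occupy $n$ different places in the sequence of elementary divisors of~$E$. So $|r_n|\le\gamma_n(E)$, which tends to zero.

The morphism $\bigoplus_nf_nX\to X$ is monic on finite subsums, hence monic. Its cokernel is a quotient of every~$r_nX$, so it is killed by $\mm$ and vanishes. The algebra $\End(f_nX)=f_nEf_n$ is a direct summand of the module~$E$, so it is closed and almost finitely generated. By Proposition~\ref{pro:local} it is local.

Uniqueness is the Krull--Remak--Schmidt--Azumaya theorem \cite[\S4.8]{Pareigis}: in a Grothendieck category, two decompositions into objects with local endomorphism rings have isomorphic summands after reindexing.
\end{proof}

In particular each isomorphism class occurs only finitely often among the summands. Counting them gives the following.

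\begin{cor}
Let $X,Y,Z$ be End-finite. If $X\oplus Z\cong Y\oplus Z$, or if $X^n\cong Y^n$ for some $n\ge1$, then $X\cong Y$. \qed
\end{cor}

\section{Uniserial Decomposition}
\label{sec:uniserial}

In this section $K$ is spherically complete, except in the first lemma, which holds for every~$K$.

\subsection{Decomposition of modules}

We begin by recognizing the modules $U(a,b)$.

\begin{lem}
\label{lem:single}
An almost finitely generated module $M$ with exactly one non-zero elementary divisor $\gamma$ is almost isomorphic to $U(a,a+\gamma)$ for some $a\in\R$.
\end{lem}

\begin{proof}
Choose $\epsilon_n$ with $2\epsilon_{n+1}\le\epsilon_n$. Since $M\approx\OO/I_\gamma$, there are $y_n\in M$ with $\pi^{\epsilon_n}M\subseteq\OO y_n$. The elements $z_n=\pi^{\epsilon_n}y_n$ satisfy
\[
\pi^{2\epsilon_n}M\subseteq\OO z_n\subseteq\pi^{\epsilon_n}M .
\]
So the cyclic modules $\OO z_n$ increase, with union $\mm M\ne0$. We may assume $z_1\ne0$. Write $z_n=c_nz_{n+1}$ with $c_n\in\OO$. Sending $(c_1\cdots c_{n-1})^{-1}$ to $z_n$ identifies $\mm M$ with $I/J$ for submodules $J\subsetneq I\subseteq K$. Here $I\ne K$, since otherwise $\mm M$ would be divisible and so equal to the cyclic module~$\OO z_1$, which is impossible. Put $a=\inf v(I)$ and $b=\inf v(J)$. Then $I_a/I_b\to I/J$ is an almost isomorphism, and so $b-a=\gamma$.
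\end{proof}

We need two classical consequences of spherical completeness.
\begin{itemize}
\item For every submodule $J\subseteq K$, the module $K/J$ is injective (Matlis~\cite{Matlis}).
\item A bounded linear functional on a subspace of a non-archimedean normed $K$-vector space extends to the whole space with the same norm (Ingleton~\cite{Ingleton}).
\end{itemize}
Injectivity produces quotients, so we find a long uniserial quotient first and then dualize.

\begin{lem}
\label{lem:long}
Let $T$ be an almost finitely generated torsion module with $\gamma=\gamma_1(T)>0$. Then $T$ has a quotient whose only non-zero elementary divisor is~$\gamma$. Also there is a monomorphism $U(a,a+\gamma)\to T$ in~$\Alm$, for some~$a$.
\end{lem}

\begin{proof}
Take $\delta<\gamma$. Consider direct sums $\OO y_1\oplus\dots\oplus\OO y_k\subseteq\pi^\delta T$ in which no summand is almost zero. The module $\pi^\delta T$ has finitely many non-zero elementary divisors, and $k$ is at most their number. Choose such a sum with $k$ maximal. By injectivity, the embeddings $\OO y_j\cong\OO/J_j\subseteq K/J_j$ extend to a homomorphism
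\[
\phi=(\phi_j)\colon T\to K/J_1\oplus\dots\oplus K/J_k
\]
which is injective on this sum. By maximality, $\Ker\phi\cap\pi^\delta T$ is almost zero. For $\delta<t<\gamma$ the module $\pi^tT$ is not almost zero, so $\pi^t\phi(T)\ne0$. Hence some $\phi_j(T)$ has first elementary divisor~$\gamma$. Being a proper submodule of $K/J_j$, it is almost isomorphic to some $U(a,b)$, and has no other non-zero elementary divisor.

Now let $D=\Hom_\OO(-,K/\OO)$. For a finitely presented torsion module $F$ we have $DF\cong F$, and $F\to DDF$ is bijective. By Theorem~\ref{thm:scholze}(b) and Remark~\ref{rem:functor}, $DT\approx T$ and $T\to DDT$ is an almost isomorphism. Apply the first part to get a quotient $DT\to Q$ with the single non-zero elementary divisor~$\gamma$. Then $DQ$ embeds in $DDT$, and $DQ\approx Q$. Lemma~\ref{lem:single} completes the proof.
\end{proof}

\begin{thm}
\label{thm:uniserial}
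Every almost finitely generated module is almost isomorphic to a direct sum $\bigoplus_iU(a_i,b_i)$. The multiset of pairs $(a_i+\Gamma,\,b_i-a_i)$ is a complete invariant, and the $b_i-a_i$ are the non-zero elementary divisors.
\end{thm}

\begin{proof}
Each $U(a,b)$ is indecomposable, having only one non-zero elementary divisor. By Theorem~\ref{thm:KS} and Lemma~\ref{lem:distinct}, it suffices to show that an almost finitely generated $M$ which is not almost zero has some $U(a,b)$ as a retract in~$\Alm$. Write $\bar I_a=\{x\in K\mid v(x)\ge a\}$. Let $T$ be the torsion submodule of~$M$, and let $\gamma=\gamma_1(T)$.

Suppose $\gamma>0$. Lemma~\ref{lem:long} gives a homomorphism $U(a,b)\to T$ with almost zero kernel, where $b=a+\gamma$. Its image is $I_a/J$ for some $I_b\subseteq J\subseteq\bar I_b$. For $t>\gamma$ we have $T\cap\pi^tM=\pi^tT=0$, so $T$ embeds in $M/I_\gamma M$. Extend the inclusion $I_a/J\subseteq K/J$ to a homomorphism $M/I_\gamma M\to K/J$. Its image is killed by~$I_\gamma$, and therefore lies in $\bar I_a/J$. The composite $U(a,b)\to M\to\bar I_a/J$ is an almost isomorphism, as required.

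Suppose $\gamma=0$. We may assume $T=0$, so that $M$ is a bounded submodule of the finite-dimensional space $M\otimes K$. The function $w(x)=\sup\{v(c)\mid c\in K^\times,\ x\in cM\}$ is a non-archimedean norm, written additively. Choose $x_0\ne0$ and put $a=-w(x_0)$, so that $I_ax_0\subseteq M$. Ingleton's theorem gives a functional $\phi$ with $\phi(x_0)=1$ and $v(\phi(x))\ge w(x)+a$. Then $\phi(M)\subseteq\bar I_a$, and $I_a\to M\to\bar I_a$ is an almost isomorphism.
\end{proof}

\subsection{Approximate isomorphism}

Theorem~\ref{thm:uniserial} says that $\approx$ forgets only a twist of each summand. We now prove this in any almost category, by applying the theorem to modules of morphisms.

\begin{lem}
\label{lem:trace}
Let $Z,W$ be objects of an almost category such that $E=\End(Z)$ is local and $\Hom(Z,W)$, $\Hom(W,Z)$ are almost finitely generated. Let $J\subseteq E$ be the ideal spanned by the morphisms that factor through~$W$. If $E/J$ is almost zero, then some twist of $Z$ is a retract of~$W$.
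\end{lem}

\begin{proof}
By Theorem~\ref{thm:uniserial} there are homomorphisms $p_i\colon I_{a_i}\to\Hom(Z,W)$ whose images span a submodule containing $\mm\Hom(Z,W)$, and such that each $\pi^\delta$ kills all but finitely many of them. Choose $q_j\colon I_{c_j}\to\Hom(W,Z)$ likewise. Composition gives maps
\[
\theta_{ij}\colon I_{c_j}\otimes I_{a_i}\to E .
\]
The sum of their images contains $\mm J$, and hence contains $\mm\cdot1$.

Choose $\delta$ with $\pi^\delta\cdot1\ne0$ in~$E$. Let $L$ be the direct sum of the finitely many $I_{c_j}\otimes I_{a_i}$ with $\pi^\delta\theta_{ij}\ne0$, and let $\theta\colon L\to E$ be the resulting map. The module
\[
L'=\{(l,c)\in L\oplus\mm\mid\pi^\delta\theta(l)=\pi^\delta c\cdot1\}
\]
is torsion-free and almost finitely generated, and it projects onto~$\mm$. By Theorem~\ref{thm:uniserial} there is an almost isomorphism from a finite direct sum of modules $I_a$ to~$L'$. The composite with $L'\to\mm$ is surjective, because $\mm^2=\mm$. Ideals are totally ordered, so a single summand $I_a$ maps onto~$\mm$, necessarily bijectively. Thus $L'\to\mm$ splits, and we get $s=(s_{ij})\colon\mm\to L$ with $\pi^\delta\theta(s(c))=\pi^\delta c\cdot1$.

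As $E$ is closed, $\theta_{ij}s_{ij}\colon\mm\to E$ is multiplication by an element $u_{ij}\in E$, and $\pi^\delta(1-\sum u_{ij})=0$. So $1-\sum u_{ij}$ is not a unit, and some $u_{ij}$ is a unit. But $u_{ij}$ is the composite
\[
Z\cong\mm\otimes Z\xrightarrow{\,s_{ij}\,}I_{c_j}\otimes I_{a_i}\otimes Z\xrightarrow{\,p_i\,}I_{c_j}\otimes W\xrightarrow{\,q_j\,}Z .
\]
Hence $I_{-c_j}\otimes Z$ is a retract of~$W$.
\end{proof}

\begin{thm}
\label{thm:rigid}
Let $X=\bigoplus_iX_i$ be an End-finite object of an almost category, decomposed into indecomposables. Then $Y\approx X$ if and only if $Y\cong\bigoplus_iI_{a_i}\otimes X_i$ for some real numbers~$a_i$. In particular, if $\Gamma=\R$ then $Y\approx X$ implies $Y\cong X$.
\end{thm}

\begin{proof}
Sufficiency is clear. Suppose $Y\approx X$. The modules $\Hom(X,Y)$, $\Hom(Y,X)$ and $\End(Y)$ are all $\approx\End(X)$, so they are almost finitely generated. Decompose $Y$ by Theorem~\ref{thm:KS}. Let $Z$ be one of the~$X_i$, and let $k$ and $l$ be the numbers of summands of $X$ and of $Y$ which are twists of~$Z$. These are finite, since all twists of $Z$ have the same annihilator in~$\OO$. By symmetry it is enough to prove $k\le l$.

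Let $W$ be the sum of the other summands of~$Y$. By Theorem~\ref{thm:KS}, no twist of $Z$ is a retract of~$W$. So the ring $E/J$ of Lemma~\ref{lem:trace} is not almost zero. Neither is its quotient $R=E/(J+\pi^tE)$, for any fixed~$t$.

For every $\epsilon$, multiplication by $\pi^\epsilon$ on $Z^k$ factors through $Z^l\oplus W$. Write this as an equation of matrices over $E$ and reduce it to~$R$. We find that multiplication by $\pi^\epsilon$ on $R^k$ factors through~$R^l$, so $\pi^\epsilon R^k$ is a subquotient of~$R^l$. Let $\gamma=\gamma_1(R)>0$ occur exactly $r$ times among the elementary divisors of~$R$. By Theorem~\ref{thm:scholze}(c),
\[
\gamma_{kr}(R^l)\ge\gamma_{kr}(\pi^\epsilon R^k)\ge\gamma-\epsilon .
\]
Letting $\epsilon\to0$, we see that $\gamma$ occurs at least $kr$ times for~$R^l$. Hence $kr\le lr$.
\end{proof}

Theorem~\ref{thm:sheaves} follows from Theorems~\ref{thm:KS} and~\ref{thm:rigid} and Example~\ref{exa:sheaves}.

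\section{Modules with Prescribed Elementary Divisors}
\label{sec:exotic}

We now drop the assumption that $K$ is spherically complete.

\subsection{Indecomposable modules}

The following construction starts from a direct sum of uniserial modules. It uses one sequence of balls with empty intersection to tie each summand to the next, by a change too small to affect the elementary divisors.

\begin{thm}
\label{thm:exotic}
Suppose that $K$ is not spherically complete, and let $(\gamma_i)$ be an admissible sequence with $\gamma_1>0$. There is an almost finitely generated module with elementary divisors $(\gamma_i)$ which is indecomposable in~$\Alm$.
\end{thm}

\begin{proof}
Choose strictly decreasing balls $B_n=\{z\mid v(z-u_n)\ge r_n\}$ with empty intersection. Since $K$ is complete, the $r_n$ increase to a finite limit~$\rho$. After passing to a subsequence and translating, we may assume that $\sum(\rho-r_n)<\infty$ and $u_1=0$. Put $c_n=u_{n+1}-u_n$, so that $v(c_n)\ge r_n$. Choose $d_n\in\mm$ with
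\[
v(d_n)\ge\rho-r_n,\qquad \sigma=\sum_nv(d_n)<\infty .
\]

Let $U_i=U(i\rho,i\rho+\gamma_i)$, which is read as zero if $\gamma_i=0$, and let $N=\bigoplus_{i\ge1}U_i$. Since $v(d_nc_n)\ge\rho$ and $\gamma_i\ge\gamma_{i+1}$, multiplication by $d_nc_n$ defines maps $U_i\to U_{i+1}$. Together they form an endomorphism $S_n$ of~$N$. Define
\[
M=\colim\bigl(N\xrightarrow{\,d_1+S_1\,}N\xrightarrow{\,d_2+S_2\,}N\longrightarrow\cdots\bigr).
\]
The submodules $N^i=\bigoplus_{j\ge i}U_j$ are preserved by the transition maps, and their colimits form a filtration $M=M^1\supseteq M^2\supseteq\cdots$. Both $N^i$ and $M^i$ are killed by $\pi^t$ for $t\ge\gamma_i$, and $M/M^2=U(\rho-\sigma,\rho-\sigma+\gamma_1)$.

\medskip
\emph{Step 1: $M\approx N$.} Fix $\epsilon$ and choose $k$ with $\gamma_{k+1}\le\epsilon$. On $N/N^{k+1}$ we have $S_n^k=0$, so $d_n+S_n$ divides $d_n^k$ in the commutative ring generated by $S_n$ over~$\OO$. Its kernel and cokernel on $N/N^{k+1}$ are therefore killed by~$d_n^k$. Choose $n$ with $k\sum_{m\ge n}v(d_m)\le\epsilon$. The map $N\to M$ from the $n$th term then induces a map $N/N^{k+1}\to M/M^{k+1}$ with kernel and cokernel killed by~$\pi^\epsilon$. By the snake lemma, the kernel and cokernel of $N\to M$ are killed by~$\pi^{2\epsilon}$. Thus $M$ is almost finitely generated, with elementary divisors~$(\gamma_i)$.

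\medskip
\emph{Step 2: if a submodule $P\subseteq M^i$ satisfies $P+M^{i+1}=M^i$, then $P+M^{i+2}=M^i$.} Put $a=i\rho$ and $\alpha=a-\sigma$. The module $M^i/M^{i+2}$ is a quotient of the colimit $L$ of copies of $I_a\oplus I_{a+\rho}$ under the maps $(x,y)\mapsto d_n(x,y+c_nx)$. These maps are invertible on~$K^2$. With $\sigma_n=\sum_{m<n}v(d_m)$, this identifies $L$ with the increasing union of the modules
\[
L_n=\{(x,y)\in K^2\mid v(x)>a-\sigma_n,\ \ v(y+u_nx)>a+\rho-\sigma_n\}.
\]
The first projection maps $L$ onto~$I_\alpha$. Its kernel $0\oplus I_{\alpha+\rho}$ maps onto $M^{i+1}/M^{i+2}$. Let $\tilde P\subseteq L$ be the preimage of $(P+M^{i+2})/M^{i+2}$. By hypothesis $\tilde P$ projects onto~$I_\alpha$, and we must show that $\tilde P=L$.

If not, $\{y\mid(0,y)\in\tilde P\}$ is a proper submodule of~$I_{\alpha+\rho}$, so it lies in $I_{\alpha+\rho+\eta}$ for some $\eta>0$. Choose $x_m\in K$ with $v(x_m)=\alpha+\eta_m$, where $\eta>\eta_1>\eta_2>\cdots$ and $\eta_m\to0$. Choose $z_m\in K$ with $(x_m,-z_mx_m)\in\tilde P$. Then
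\[
\frac{x_1}{x_m}\,(x_m,-z_mx_m)-(x_1,-z_1x_1)=(0,(z_1-z_m)x_1)
\]
lies in~$\tilde P$, which gives $v(z_1-z_m)>\rho$. For each $m$, the element $(x_m,-z_mx_m)$ belongs to $L_n$ for all large~$n$, and then $v(u_n-z_m)>\rho-\eta_m$. Consequently
\[
v(u_n-z_1)>\rho-\eta_m\qquad\text{for each $m$ and all large $n$.}
\]
Given $l$, take $m$ with $\rho-\eta_m\ge r_l$ and then $n\ge l$ large. Since $u_n\in B_l$, we get $z_1\in B_l$. So $z_1$ lies in all the balls, which is a contradiction.

\medskip
\emph{Step 3: $M$ is indecomposable.} A decomposition in $\Alm$ gives submodules $P,Q\subseteq M$ such that $P\cap Q$ and $M/(P+Q)$ are almost zero. The module $M/M^2$ is uniserial and equal to $\mm(M/M^2)$, so one of them, say~$P$, maps onto it.

We claim that $P+M^{i+1}=M$ for all $i\ge1$. This holds for $i=1$. If it holds for~$i$, then $(P\cap M^i)+M^{i+1}=M^i$, and Step~2 shows that it holds for $i+1$. Hence $M/P$ is a quotient of every~$M^i$, and is almost zero. It follows that $Q$ is almost zero.
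\end{proof}

When $\gamma_2>0$, the modules $M$ and $N$ show that the conclusions of Theorems~\ref{thm:uniserial} and~\ref{thm:rigid} fail over every $K$ which is not spherically complete. We do not attempt to list the indecomposables over such fields.

\subsection{What the elementary divisors determine}

We can now finish the proof of Theorem~\ref{thm:main}.

\begin{cor}
\label{cor:answer}
Let $(\gamma_i)$ be admissible, with $\gamma_1>0$. The following are equivalent:
\begin{enumerate}
\item[(a)] All almost finitely generated modules with elementary divisors $(\gamma_i)$ are almost isomorphic.
\item[(b)] $\Gamma=\R$, and either $K$ is spherically complete or $\gamma_2=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(b)$\,\Rightarrow\,$(a): Combine Lemma~\ref{lem:distinct} with Theorem~\ref{thm:uniserial} or Lemma~\ref{lem:single}.

(a)$\,\Rightarrow\,$(b): Let $N$ be the direct sum of the $U(0,\gamma_i)$ with $\gamma_i>0$. For $a\notin\Gamma$, the twist $I_a\otimes N$ has the same elementary divisors as~$N$, but is not almost isomorphic to it, by Theorem~\ref{thm:KS} and Lemma~\ref{lem:distinct}. So $\Gamma=\R$. If $\gamma_2>0$ then $N$ is decomposable, and Theorem~\ref{thm:exotic} forces $K$ to be spherically complete.
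\end{proof}

Extension of scalars preserves elementary divisors, by Theorem~\ref{thm:scholze}(a). This gives another description of Scholze's relation, valid over every~$K$.

\begin{cor}
Let $K'$ be a spherically complete valued extension of $K$ with value group~$\R$, and let $\OO'$ be its valuation ring. Almost finitely generated $\OO$-modules satisfy $M\approx N$ if and only if $M\otimes\OO'$ and $N\otimes\OO'$ are almost isomorphic over~$\OO'$. \qed
\end{cor}

\begin{exa}
The Novikov field over a field $k$ consists of the series $\sum c_nT^{a_n}$ with $c_n\in k$ and real exponents $a_n\to\infty$. It is complete, with value group~$\R$. It is not spherically complete, as the partial sums of $\sum T^{1-1/n}$ show. Its valuation ring therefore has a module
\[
M\approx\bigoplus_{n\ge1}\OO/T^{1/n}\OO
\]
which is indecomposable in~$\Alm$. If we allow all well-ordered sets of exponents, we obtain the spherically complete field of Hahn series. Over its valuation ring, $M$ becomes almost isomorphic to the corresponding infinite direct sum of cyclic modules.
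\end{exa}

\end{document}
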